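# The equational theories of Conway semirings and iteration semirings are undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the equational theories of Conway semirings, partial Conway semirings, iteration semirings and inductive $^*$-semirings are $\Sigma^0_1$-complete. The Conway axioms remain undecidable after adding any finite set of identities valid for rational series over $\mathbb N\cup\{\infty\}$. In contrast, adding $1^*=1$ gives a decidable theory with the finite model property, and so do Conway's classical axioms for regular expressions. The construction also shows that it is undecidable whether a $\mathbb Z$-rational series is $\mathbb N$-rational.

## 1. Introduction

A *Conway semiring* is a semiring with a star operation satisfying

$$(a+b)^*=a^*(ba^*)^*,\qquad (ab)^*=1+a(ba)^*b. \tag{1}$$

An *iteration semiring* also satisfies Conway's identity for every finite group [4, 7]. In the *partial* versions of Bloom, Ésik and Kuich [6], star is defined only on an ideal. These are the standard equational axioms for weighted automata. We determine whether one can decide what they prove.

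### Previous results

Redko [21] and Conway [7] showed that the identities of regular languages have no finite basis. Krob [17] proved that they are exactly the identities of iteration semirings with $1^*=1$.

Bloom and Ésik [5], building on [6], proved the counterparts with multiplicities. Write $\mathbb N_\infty=\mathbb N\cup\{\infty\}$.

* $\mathbb N^{\rm rat}\langle\!\langle\Sigma^*\rangle\!\rangle$ is the free partial iteration semiring on $\Sigma$.
* $\mathbb N_\infty^{\rm rat}\langle\!\langle\Sigma^*\rangle\!\rangle$ is free on $\Sigma$ among the iteration semirings satisfying
$$1^*1^*=1^*,\qquad 1^*a=a1^*,\qquad 1^*(1^*a)^*=1^*a^*. \tag{2}$$
* With the sum order, the latter is also the free symmetric inductive $^*$-semiring.

These theories are decidable, because equivalence of the corresponding automata is decidable. See [15] for other coefficient semirings. For fixed point operators in cartesian categories, the Conway axioms are decidable too (Bernátsky and Ésik [2]), also with any effectively given collection of group identities (Ésik [11]).

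Free iteration semirings were studied by Ésik and Hajgató [13]. To my knowledge, decidability has remained open for Conway semirings, partial Conway semirings and iteration semirings. The related undecidability results use commutativity hypotheses [1, 18], or a general fixed point binder that expresses context-free grammars, as in the theorem of Das, De and Kuznetsov on Conway $\mu$-semirings [8]. In those settings the intended language model is itself undecidable. Here it is decidable.

### New results

An *inductive $^*$-semiring* is a partially ordered semiring with a star satisfying $aa^*+1\le a^*$ and the rule $az+b\le z\Rightarrow a^*b\le z$. Every such semiring is an iteration semiring [14]. It is *symmetric* if the mirror-image rule also holds.

**Theorem A.** *The equational theories of Conway semirings, iteration semirings and inductive $^*$-semirings are $\Sigma^0_1$-complete. Every class of Conway semirings containing all inductive $^*$-semirings has an undecidable equational theory.*

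Call a nonempty class $\mathbf H$ of finite groups *closed* if it is closed under subgroups, quotients and extensions. A *(partial) $\mathbf H$-semiring* is a (partial) Conway semiring satisfying the identities of all groups in $\mathbf H$. An identity is *guarded* if star is applied only to terms with zero constant term. These are the identities that make sense in partial Conway semirings.

**Theorem B.**

1. *The guarded identities valid in all partial Conway semirings form a $\Sigma^0_1$-complete set.*
2. *For closed $\mathbf H$, the guarded theory of partial $\mathbf H$-semirings is decidable if and only if $\mathbf H$ contains every finite group.*
3. *Let $\Phi$ be any finite set of identities valid in all the semirings $\mathbb N_\infty^{\rm rat}\langle\!\langle\Sigma^*\rangle\!\rangle$. The equational theory of Conway semirings satisfying $\Phi$ is $\Sigma^0_1$-complete. This remains true for guarded identities whose two sides denote the same $\mathbb N$-rational series.*

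Thus every sound finite extension of the Conway axioms for automata with multiplicities is undecidable, although the theory it approximates is decidable. Without multiplicities the answer is the opposite.

**Theorem C.** *For every closed $\mathbf H$, the variety of $\mathbf H$-semirings with $1^*=1$ is generated by its finite members. Its equational theory is decidable if membership in $\mathbf H$ is decidable.*

The trivial class gives the Conway semirings with $1^*=1$. The solvable groups give Conway's *classical axioms*: (1), $a^{**}=a^*$, and the power identities

$$a^*=(a^l)^*(1+a+\dots+a^{l-1})\qquad(l\ge1).$$

Indeed, the power identities are equivalent to the identities of the cyclic groups, and the identity of a group is equivalent to those of its simple divisors [10, 12, 17]. For the class of all finite groups, our argument is a short proof of Krob's theorem.

The last result answers a question recorded as a longstanding open problem by Lopez [19, Problem 1], who gave an algorithm for commutative series of polynomial growth.

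**Theorem D.** *Deciding whether a $\mathbb Z$-rational series is $\mathbb N$-rational is $\Sigma^0_1$-complete. It is undecidable even for series with nonnegative coefficients given by six-state automata.*

### Method

From a Turing machine we build terms $r,s$. If the machine halts, the Conway axioms prove $r=s+t$ for some term $t$. If it does not, then $kr-s$ is not $\mathbb N$-rational for any $k$, although all coefficients of $r-s$ are nonnegative. Failure of additive cancellation lets a single identity distinguish these cases, and triangular matrices supply the countermodels.

## 2. Preliminaries

*Proper* and *guarded* terms are defined together. The variables and $0$ are proper. So are sums of proper terms, and products of a proper term and a guarded term in either order. Guarded terms are built by sum and product from $1$, proper terms, and stars of proper terms.

In a partial Conway semiring, star is defined on an ideal. The first identity in (1) is required when both $a,b$ lie in the ideal, and the second when at least one does. Variables in a guarded identity range over the ideal. A Conway semiring is the special case where the ideal is everything.

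We write $a^+=aa^*=a^*a$ and use the standard consequences

$$a^*=1+a^+,\qquad (ab)^*a=a(ba)^*,\qquad (a+b)^*=(a^*b)^*a^*.$$

The *sum preorder* is defined by $a\le b$ if $a+z=b$ for some $z$. All operations of a Conway semiring are monotone for it. For star this follows from

$$(a+b)^*=a^*+a^*(ba^*)^+. \tag{3}$$

Star extends to square matrices, with entries in the ideal in the partial case, by

$$\begin{pmatrix}A&B\\C&D\end{pmatrix}^{*}=
\begin{pmatrix}(A+BD^*C)^*&(A+BD^*C)^*BD^*\\(D+CA^*B)^*CA^*&(D+CA^*B)^*\end{pmatrix}. \tag{4}$$

We use the following facts from [4] and [6, Section 3]. The matrix star satisfies $A^*=I+AA^*$ and (1), with rectangular matrices allowed in the second identity. It commutes with simultaneous permutations of rows and columns. Conversely, any star on square matrices satisfying these matrix forms of (1) obeys (4), and is therefore determined by the scalar star.

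For a finite group $G$, take variables $a_g$ $(g\in G)$ and put

$$M_G=(a_{g^{-1}h})_{g,h\in G},\qquad \sigma=\sum_g a_g,\qquad Q_G=\sum_h(M_G^*)_{1,h}.$$

The *identity of $G$* is $Q_G=\sigma^*$. By permutation invariance, $(M_G^*)_{g,h}$ depends only on $g^{-1}h$, so every row of $M_G^*$ has sum $Q_G$. Taking row sums in $M_G^*=I+M_GM_G^*$ shows that every partial Conway semiring satisfies

$$Q_G=1+\sigma Q_G. \tag{5}$$

We write $y(u)$ for the coefficient of a word $u$ in a series $y$. For matrices indexed by letters, $A_u$ is the product along $u$. By the Kleene–Schützenberger theorem, the rational series are those with a *linear representation* $y(u)=\mu A_u\nu$.

The classes in Theorems A, B(1) and B(3) have recursive first-order axiomatizations, so their theories are recursively enumerable. Only hardness needs proof.

## 3. From machines to rational series

Let $\beta=(1,1,1,1,1,1)^T$. Inequalities between real matrices are entrywise.

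**Proposition 1.** *From a Turing machine $\mathcal M$, started on a blank tape, one can compute a finite alphabet $\Gamma$, matrices $A_\gamma\in\mathbb N^{6\times6}$ for $\gamma\in\Gamma$, and a row $\lambda\in\mathbb Z^6$ such that the series $d(u)=\lambda A_u\beta$ has the following properties.*

* *(a) For every $u$, $d(u)\ge0$ and all entries of $A_u\beta$ are positive.*
* *(b) If $\mathcal M$ halts, there is $N$ with $\lambda A_u\ge0$ for all $u$ of length $N$.*
* *(c) If $\mathcal M$ does not halt, the language $\{u:d(u)=0\}$ is not regular.*

The proof encodes words by contracting affine maps, as in [3, 9].

**Proof.** *Step 1: a rewriting system.* An instruction of a deterministic queue automaton removes the front symbol $z$ in state $q$, appends a word $v$, and enters a state $q'$. The automaton halts when no instruction applies.

Take the usual simulation of $\mathcal M$, in which the queue is never empty and each pass through it writes the next configuration. Let each pass also add a blank tape cell. We may assume that $v$ is always nonempty, by appending a dummy symbol that is copied whenever it is read. This automaton halts if $\mathcal M$ does. Otherwise its queue length is unbounded.

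Let $\Delta$ consist of its states and queue symbols. Form a rule $(qz,vq')$ for each instruction and a rule $(z,z)$ for each queue symbol, and list these rules as $(h_i,g_i)$, $i\in J$. Rule $i$ rewrites $h_iw$ to $wg_i$. At most one rule applies to any word, and

$$1\le|h_i|\le\min(2,|g_i|).$$

Let $w_0$ be the initial state followed by the initial queue. The rewriting sequence $w_0,w_1,\dots$ simulates the automaton, and all its words have length at least $2$. It is finite if $\mathcal M$ halts. Otherwise it contains infinitely many distinct words.

*Step 2: real numbers.* Identify $\Delta$ with the digits $1,\dots,|\Delta|$ and put $b=\max(360,|\Delta|+2)$. For a finite or infinite digit string $w$, let $[w]$ be the number $0.w$ in base $b$.

Let $\Gamma=J\cup\{\hat z:z\in\Delta\}$, a disjoint union. Define nonerasing morphisms by

$$g(i)=g_i,\qquad h(i)=h_i,\qquad g(\hat z)=0,\qquad h(\hat z)=z,$$

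where $0$ is the digit zero. Put $\delta(u)=[w_0g(u)]-[h(u)]$.

Suppose that $\mathcal M$ does not halt, and let $u_n$ list the first $n$ rules applied. Then $w_0g(u_n)=h(u_n)w_n$. For $w\in\Delta^*$, write $\hat w$ for its hatted copy. We have $\delta(u_n\hat w)=0$ if and only if $w=w_n$. Hence the zero set of $\delta$ has infinitely many residuals and is not regular.

Suppose that $\mathcal M$ halts. We claim that

$$\liminf_{|u|\to\infty}|\delta(u)|>0. \tag{6}$$

Otherwise compactness gives an infinite word $\xi$ with $[w_0g(\xi)]=[h(\xi)]$. The digit $b-1$ does not occur, so $w_0g(\xi)=h(\xi)$. The right side contains no zero, so all letters of $\xi$ lie in $J$. Since $|w_0|\ge2$, the word $h(\xi_1)$ is a prefix of $w_0$, and rule $\xi_1$ applies. Cancelling this prefix gives

$$w_1g(\xi_2\xi_3\cdots)=h(\xi_2\xi_3\cdots).$$

Repeating the argument produces an infinite rewriting sequence, a contradiction.

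*Step 3: nonnegative matrices.* Let $m_1,\dots,m_5$ be the monomials $x,y,x^2,xy,y^2$. The polynomials

$$e_i=1+\tfrac16m_i\quad(1\le i\le5),\qquad e_6=1-\tfrac16(m_1+\dots+m_5)$$

form a basis of the real polynomials in $x,y$ of degree at most two. They equal $1$ at the origin and are at least $1/6$ on $[0,1]^2$.

The coordinates of $p_0+\sum p_im_i$ in this basis are $c_6=p_0/6-\sum_{j=1}^5p_j$ and $c_i=c_6+6p_i$. Therefore

$$|p_i|\le p_0/60\ \text{ for }1\le i\le5\quad\Longrightarrow\quad\text{all coordinates are nonnegative.} \tag{7}$$

For $u\in\Gamma^*$ define

$$f_u(x,y)=\bigl([g(u)]+b^{-|g(u)|}x,\ [h(u)]+b^{-|h(u)|}y\bigr).$$

Then $f_{uv}=f_u\circ f_v$. Let the $i$th row of $B_\gamma$ consist of the coordinates of $e_i\circ f_\gamma$. This polynomial has constant term at least $1/6$, and its other coefficients have absolute value at most $1/b$. By (7), $B_\gamma\ge0$.

Let $\lambda_0$ be the coordinate row of $p=([w_0]+b^{-|w_0|}x-y)^2$. Then $\lambda_0B_u$ is the coordinate row of

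$$p\circ f_u=(\delta(u)+\varepsilon x-\eta y)^2,\qquad 0<\varepsilon,\eta\le b^{-|u|}.$$

Multiplication by $\beta$ evaluates a polynomial at the origin. So $\lambda_0B_u\beta=\delta(u)^2$, and all entries of $B_u\beta$ are at least $1/6$. If $\mathcal M$ halts, then (6) and (7) give $\lambda_0B_u\ge0$ for all sufficiently long $u$.

All entries are rational. Multiplying $\lambda_0$ and the $B_\gamma$ by a common denominator gives $\lambda$ and the $A_\gamma$. ∎

Regard the letters of $\Gamma$ and a new letter $c$ as variables. Choose $\alpha\in\mathbb N^6$ with positive entries and $\alpha+\lambda\ge0$. Put $A=\sum_\gamma A_\gamma\gamma$, and define guarded terms

$$R=(\alpha+\lambda)A^*\beta,\qquad S=\alpha A^*\beta,\qquad r=(Rc)^*,\qquad s=(Sc)^*.$$

These terms are computable from $\mathcal M$. We use the same symbols for the series they denote. Thus $S(u)>0$ and $R(u)=S(u)+d(u)$ for all $u\in\Gamma^*$.

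**Lemma 2.** *If $\mathcal M$ halts, there is a guarded term $t$ such that $r=s+t$ holds in all partial Conway semirings.*

**Proof.** Take $N$ from Proposition 1(b). Repeated use of $A^*=I+AA^*$ gives

$$A^*=\sum_{|u|<N}uA_u+\sum_{|u|=N}uA_uA^*.$$

Hence $R=S+D$, where

$$D=\sum_{|u|<N}d(u)\,u+\sum_{|u|=N}u\,(\lambda A_u)A^*\beta.$$

This is a guarded term, since all its numerical coefficients are nonnegative integers. By (3), $r=(Sc+Dc)^*=s+s(Dcs)^+$. ∎

**Proof of Theorem D.** If $\mathcal M$ halts, the term $D$ denotes $d$, so $d$ is $\mathbb N$-rational. Otherwise $d$ has nonregular support, so it is not $\mathbb N$-rational. For the upper bound, enumerate all $\mathbb N$-automata and test each for equivalence with the given automaton over $\mathbb Q$. ∎

## 4. No multiple of $r$ has $s$ as a summand

**Lemma 3.** *Let $R,S:\Gamma^*\to(0,\infty)$ be series and let $k\in\mathbb N$. If $k(Rc)^*-(Sc)^*$ has a linear representation with nonnegative real entries, then $Z=\{u:R(u)=S(u)\}$ is regular.*

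**Proof.** Let the representation be $w\mapsto\mu B_w\nu$. For $u\in\Gamma^*$ put $\theta(u)=R(u)/S(u)$ and $P_u=B_{uc}/S(u)$. Then

$$\mu P_{u_1}\cdots P_{u_n}\nu=k\,\theta(u_1)\cdots\theta(u_n)-1\qquad(n\ge0). \tag{8}$$

Call an index $i$ *useful* if $(\mu P)_i>0$ and $(P'\nu)_i>0$ for some possibly empty products $P,P'$ of the matrices $P_u$. Every nonzero term in the expansion of the left side of (8) involves only useful indices. Delete all other indices from $\mu$, $\nu$ and the $P_u$. Equation (8) still holds, and the remaining indices remain useful.

The zero pattern of $P_u$ is determined by that of $B_u$, and the latter defines a morphism into a finite monoid of Boolean matrices. It therefore suffices to show that if $u\in Z$ and $P_v$ has the same zero pattern as $P_u$, then $v\in Z$.

*A compact monoid.* Let $\mathcal S$ be the topological closure of the monoid generated by $\{P_w:w\in Z\}$. By (8) and continuity, inserting members of $\mathcal S$ anywhere in the product in (8) leaves its value unchanged. In particular, for $X\in\mathcal S$ and products $P,P'$ as above,

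$$(\mu P)_i\,X_{ij}\,(P'\nu)_j\le\mu PXP'\nu=\mu PP'\nu.$$

All indices are useful, so $\mathcal S$ is bounded and hence compact.

Choose an idempotent $E\in\mathcal S$ of least rank, and put $X=EP_uE$. The closure of $\{X^n:n\ge2\}$ is a compact semigroup, so it contains an idempotent $F$. By compactness, $F=YX$ for some $Y\in E\mathcal SE$. Since $F=EFE$, minimality of the rank gives $F=E$. Thus $YP_uE=E$.

Now put $W=YP_vE$. All factors are nonnegative, so $W$ has the same zero pattern as $E$. Moreover,

$$EW=WE=W,\qquad \mu W^n\nu=k\,\theta(v)^n-1\quad(n\ge0). \tag{9}$$

*A polynomial test.* Choose an integer $m\ge\max(2,\theta(v))$ with $W\le mE$, and let $\varphi(z)=z(m-z)^{m-1}$. Then

$$\varphi(W)=W(mE-W)^{m-1}\ge0.$$

By (9) and linearity, for every $j\ge1$,

$$0\le\mu\,\varphi(W)^j\,\nu=k\,\varphi(\theta(v))^j-\varphi(1)^j.$$

On $[0,m]$ the function $\varphi$ is nonnegative and has its unique maximum at $1$. Letting $j\to\infty$ forces $\theta(v)=1$. Hence $v\in Z$. ∎

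From now on let $\mathcal R=\mathbb N_\infty^{\rm rat}\langle\!\langle(\Gamma\cup\{c\})^*\rangle\!\rangle$. For $y,z\in\mathcal R$, write $y\preceq z$ if $y+t=kz$ for some $t\in\mathcal R$ and $k\in\mathbb N$. This preorder is compatible with sum and product.

Identifying $y$ and $z$ when $y\preceq z\preceq y$ gives an additively idempotent semiring $L$. Write $\bar y$ for the class of $y$. Then $\bar y\le\bar z$ if and only if $y\preceq z$. We do not give $L$ a star.

**Corollary 4.** *If $\mathcal M$ does not halt, then $\bar s\not\le\bar r$ in $L$.*

**Proof.** Suppose that $s+t=kr$ in $\mathcal R$. All coefficients of $t$ are finite. In a linear representation of $t$ over $\mathbb N_\infty$, no path of nonzero weight can therefore use an entry $\infty$. Replacing these entries by $0$ gives a representation of $t=kr-s$ over $\mathbb N$. Lemma 3 now contradicts Proposition 1(c). ∎

## 5. Triangular semirings and Theorem A

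Let $C,C'$ be Conway semirings. Let $M$ be a $(C,C')$-bisemimodule, that is, a commutative monoid with commuting semimodule actions of $C$ on the left and $C'$ on the right. Let $T(C,M,C')$ be the semiring of triples $(a,m,a')$, with componentwise sum and with

$$(a,m,a')(b,n,b')=(ab,\ an+mb',\ a'b'),\qquad (a,m,a')^*=(a^*,\ a^*ma'^*,\ a'^*).$$

**Lemma 5.** *$T(C,M,C')$ is a Conway semiring. It satisfies every group identity that holds in both $C$ and $C'$.*

**Proof.** Only the middle components need checking. Let $x=(a,m,a')$, $y=(b,n,b')$, $\tau=(a+b)^*$ and $\tau'=(a'+b')^*$. The middle component of $x^*(yx^*)^*$ is

$$\tau(ba^*m+n)\tau'+a^*m\tau'=\tau(m+n)\tau',$$

because $\tau ba^*+a^*=\tau$. This is the middle component of $(x+y)^*$.

The middle component of $1+x(yx)^*y$ is

$$\begin{aligned}
&a(ba)^*n+a(ba)^*(bm+na')(b'a')^*b'+m(b'a')^*b'\\
&\qquad=a(ba)^*n(a'b')^*+(ab)^*m(b'a')^*b'\\
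&\qquad=(ab)^*(an+mb')(a'b')^*,
\end{aligned}$$

which is that of $(xy)^*$.

These calculations also apply to matrices of compatible sizes. By the uniqueness stated after (4), the star of a matrix $(A,B,A')$ over $T(C,M,C')$ is therefore $(A^*,A^*BA'^*,A'^*)$.

Now let $M_G=(A,B,A')$ and $\sigma=(a,m,a')$. If the identity of $G$ holds in $C$ and $C'$, the row sums of $A^*$, $B$ and $A'^*$ are $a^*$, $m$ and $a'^*$ respectively. So the row sums of $A^*BA'^*$ are $a^*ma'^*$, and $Q_G=\sigma^*$. ∎

**Proof of Theorem A.** With a new variable $x$, consider the identity

$$1^*xr+xs=1^*xr. \tag{10}$$

If $\mathcal M$ halts, then (10) holds in all Conway semirings, since $r=s+t$ and $1^*+1=1^*$.

Suppose that $\mathcal M$ does not halt. As $L$ is idempotent, it is a $(\mathbb B,\mathcal R)$-bisemimodule, where $\mathbb B$ is the Boolean semiring. By Lemma 5, $T=T(\mathbb B,L,\mathcal R)$ is an iteration semiring.

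Assign $(0,\bar1,0)$ to $x$, and $(0,0,\gamma)$ to each $\gamma\in\Gamma\cup\{c\}$. The two sides of (10) become $(0,\bar r+\bar s,0)$ and $(0,\bar r,0)$. They differ by Corollary 4.

It remains to check that $T$ is inductive. Its sum preorder is componentwise, so it is a partial order. Suppose that

$$(a,m,a')(z,n,z')+(b,l,b')\le(z,n,z').$$

Then $b\le z$ and $mz'+l\le n$. Also $a'^*b'\le z'$, since $\mathcal R$ is inductive under the sum order [5]. As $a^*=1$ in $\mathbb B$, we obtain

$$(a,m,a')^*(b,l,b')=(b,\ l+ma'^*b',\ a'^*b')\le(z,n,z').$$

Thus, in each class in Theorem A, (10) is valid exactly when $\mathcal M$ halts. ∎

## 6. Finite models built from relations

The models in this section are used for both Theorem B and Theorem C. As in Conway's independence proofs [7], they are power sets with an enlarged star. The operation $\sharp$ below is modelled on the stabilization of Leung and Simon (see [22]) and on the group closure in the theory of pointlike sets (see [16, 20]).

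In a Conway semiring with $1^*=1$, addition is idempotent. Moreover, expanding $(1+a)^*=(a+1)^*$ by (1) gives $a^*=a^*a^{**}$, whence $a^{**}=a^*a^*=a^*$. Call a square matrix $U$ *saturated* if

$$U_{ij}U_{jk}\le U_{ik},\qquad U_{ii}^*=U_{ii}\qquad\text{for all }i,j,k.$$

**Lemma 6.** *In a Conway semiring with $1^*=1$, the matrix $F^*$ is the least saturated matrix above $F$.*

**Proof.** Since $I^*=I$, we have $F^*F^*=F^*\ge F$. By (4) and permutation invariance, each diagonal entry of $F^*$ is a star. So $F^*$ is saturated.

Let $F\le U$ with $U$ saturated. We prove $F^*\le U$ by induction on the size. Size one is monotonicity of star. Otherwise partition $F$ as in (4), and partition $U$ correspondingly. The diagonal blocks $U_{11},U_{22}$ are saturated. By induction $D^*\le U_{22}$, so $A+BD^*C\le U_{11}$. By induction again, $(A+BD^*C)^*\le U_{11}$, and hence $(A+BD^*C)^*BD^*\le U_{12}$. The second block row is symmetric. ∎

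Fix a closed class $\mathbf H$. A finite group is *$\mathbf H$-perfect* if it has no nontrivial quotient in $\mathbf H$. Let $\mathrm{Rel}_n$ be the monoid of binary relations on $n$ points. A *subgroup* of $\mathrm{Rel}_n$ is a subsemigroup that is a group; its identity can be any idempotent.

For nonempty $K\subseteq\mathrm{Rel}_n$, put

$$\operatorname{Fix}K=\{v:(v,v)\in X\text{ for all }X\in K\}.$$

Let $K^\sharp$ be the relation consisting of the pairs $(p,q)$ joined by a walk in the graph $\bigcup K$ that visits $\operatorname{Fix}K$. If $K$ is a subgroup with identity $E$, then

$$(p,q)\in K^\sharp\iff (p,v),(v,q)\in E\ \text{ for some }v\in\operatorname{Fix}K. \tag{11}$$

Indeed, a walk from $p$ to $v\in\operatorname{Fix}K$ gives $(p,v)\in X$ for some $X\in K$. Composing with $(v,v)\in X^{-1}$, the inverse in $K$, gives $(p,v)\in E$. The argument for $(v,q)$ is symmetric, and the converse is clear.

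The *admissible* sets are the $\mathbf H$-perfect subgroups of $\mathrm{Rel}_n$. If $\mathbf H$ is the trivial class, we also declare every singleton admissible. A possibly empty subsemigroup is *stable* if it contains $K^\sharp$ for each of its admissible subsets $K$.

For admissible $K$, there is $X\in K$ with $XK^\sharp=K^\sharp=K^\sharp X$. For a subgroup this follows from (11). For a singleton it follows by inserting a loop in the walk. Consequently, **every left or right ideal of a stable semigroup is stable.**

Let $C_n$ be the semiring of all subsets of $\mathrm{Rel}_n$, under union and setwise product. Let $\mathcal X^+$ be the least stable semigroup containing $\mathcal X$, and put $\mathcal X^*=\{\mathrm{id}\}\cup\mathcal X^+$.

**Lemma 7.** *$C_n$ is an $\mathbf H$-semiring with $1^*=1$. The matrix $U$ over $C_n$ given by $U_{pq}=\{X:(p,q)\in X\}$ is saturated.*

**Proof.** The set $\{\mathrm{id}\}$ is stable, so $1^*=1$. Clearly $U_{pq}U_{qv}\subseteq U_{pv}$. If $K\subseteq U_{pp}$, then $p\in\operatorname{Fix}K$, so $K^\sharp\in U_{pp}$. Thus $U_{pp}$ is a stable monoid, and $U$ is saturated.

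*Product star.* We show that the semigroup $\mathcal W=\mathcal X(\mathcal Y\mathcal X)^*\mathcal Y$ is stable. Let $K\subseteq\mathcal W$ be admissible. Write the identity of $K$, or its only element in the singleton case, as $XY$ with $X\in\mathcal X$ and $Y\in(\mathcal Y\mathcal X)^*\mathcal Y$.

Put $K'=YKX$ in the group case and $K'=\{YX\}$ in the singleton case. In the group case $K'$ is a homomorphic image of $K$. So in both cases $K'$ is an admissible subset of $(\mathcal Y\mathcal X)^+$, and it suffices to prove

$$K^\sharp=X\,K'^\sharp\,Y.$$

In the singleton case, both sides consist of the pairs joined by an alternating walk with labels $X,Y,\dots,X,Y$ that contains a closed subwalk with labels $X,Y$.

In the group case put $E=XY$. The identity of $K'$ is $E'=YEX$, and $XE'=EX$, $E'Y=YE$. We use (11) in both directions.

* Let $v\in\operatorname{Fix}K$ and $(p,v),(v,q)\in E$. Choose $w$ with $(v,w)\in X$ and $(w,v)\in Y$. Then $w\in\operatorname{Fix}K'$, $(p,w)\in EX$ and $(w,q)\in YE$. So $(p,q)\in XK'^\sharp Y$.
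* Let $w\in\operatorname{Fix}K'$, $(p,w)\in EX$ and $(w,q)\in YE$. Since $(w,w)\in E'$, choose $v$ with $(w,v)\in Y$ and $(v,w)\in EX$. For each $Z\in K$ we have $(v,v)\in EX(YZX)Y=Z$. Also $(p,v),(v,q)\in E$. So $(p,q)\in K^\sharp$.

Hence $(\mathcal X\mathcal Y)^+\subseteq\mathcal W$. The same inclusion with $\mathcal X,\mathcal Y$ exchanged gives

$$\mathcal W\subseteq\mathcal X\mathcal Y\cup\mathcal X\mathcal Y(\mathcal X\mathcal Y)^*\mathcal X\mathcal Y\subseteq(\mathcal X\mathcal Y)^+.$$

So $(\mathcal X\mathcal Y)^+=\mathcal X(\mathcal Y\mathcal X)^*\mathcal Y$. This proves product star, and also $\mathcal X^+=\mathcal X\mathcal X^*=\mathcal X^*\mathcal X$.

*Sum star.* By the formula just proved, the stable semigroup $\mathcal J=(\mathcal X^*\mathcal Y\mathcal X^*)^+$ equals $\mathcal X^*(\mathcal Y\mathcal X^*)^*\mathcal Y\mathcal X^*$. Thus $\mathcal X^+\cup\mathcal J$ is a semigroup with ideal $\mathcal J$. An admissible subset that meets this ideal lies inside it, and any other admissible subset lies in $\mathcal X^+$. So $\mathcal X^+\cup\mathcal J$ is stable, and therefore equals $(\mathcal X\cup\mathcal Y)^+$. Adding $\mathrm{id}$ gives sum star.

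*Group identities.* Let $G\in\mathbf H$. We may assume $G$ is nontrivial, so that all admissible sets are $\mathbf H$-perfect subgroups. Assign elements of $C_n$ to the $a_g$, and put $N_g=(M_G^*)_{1,g}$. By Lemma 6, $N_gN_h\subseteq N_{gh}$ and $N_1$ is stable. Hence $Q_G=\bigcup_gN_g$ is a monoid containing $\sigma$.

Let $K\subseteq Q_G$ be admissible. The set $\{(X,g):X\in K\cap N_g\}$ is a subgroup of $K\times G$ that projects onto $K$. By Goursat's lemma, $K\cap N_1$ is normal in $K$, and $K/(K\cap N_1)$ is a quotient of a subgroup of $G$. As $K$ is $\mathbf H$-perfect, $K\subseteq N_1$, and so $K^\sharp\in N_1$.

Thus $Q_G$ is stable and $\sigma^*\subseteq Q_G$. The reverse inclusion follows from Lemma 6, applied to the saturated matrix whose entries all equal $\sigma^*$. ∎

## 7. Guarded identities and Theorem B

Let $\mathbf H$ be a closed class that omits some finite group, and let $G$ be an omitted group of least order. Then $G$ is simple, and hence $\mathbf H$-perfect. Put $Q=Q_G$ and $P=\sigma^+Q$. By (5), every partial Conway semiring satisfies

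$$P+Q=\sigma^*Q=\sigma^*(\sigma Q+1)=P+\sigma^*. \tag{12}$$

This guarded equation will play the role of $1^*+1=1^*$. Take the variables $a_g$ and $x$ distinct from those of $r,s$, and consider

$$Pxr+Qxs=Pxr+\sigma^*xs. \tag{13}$$

Its two sides always denote the same $\mathbb N$-rational series, since $Q$ and $\sigma^*$ do.

**Proposition 8.** *If $\mathcal M$ halts, then (13) holds in all partial Conway semirings. Otherwise it fails in some $\mathbf H$-semiring.*

**Proof.** If $\mathcal M$ halts, Lemma 2 and (12) show that both sides equal $\sigma^*Qxs+Pxt$.

Suppose that $\mathcal M$ does not halt. Let $n=|G|$ and take $G$ as the set of points. In $C_n$ assign $\{\rho_g\}$ to $a_g$, where $\rho_g=\{(h,hg):h\in G\}$.

Then $M_G\le U$, so $M_G^*\le U$ by Lemmas 6 and 7. Hence the empty relation $\varnothing$ does not belong to $Q$. On the other hand, $\sigma=\{\rho_g:g\in G\}$ is an admissible subgroup without a fixed point. So $\varnothing=\sigma^\sharp$ belongs to $\sigma^*$.

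Let $M=L[\mathrm{Rel}_n]$ be the monoid semiring, with $\varnothing$ treated as an ordinary basis element. The maps $\mathcal X\mapsto\sum_{X\in\mathcal X}X$ and $y\mapsto\bar y\cdot\mathrm{id}$ are semiring morphisms from $C_n$ and $\mathcal R$ to $M$. For the first map this uses idempotence of $L$. They make $M$ a $(C_n,\mathcal R)$-bisemimodule, and $T(C_n,M,\mathcal R)$ is an $\mathbf H$-semiring by Lemma 5. Assign

$$a_g\mapsto(\{\rho_g\},0,0),\qquad x\mapsto(0,1,0),\qquad \gamma\mapsto(0,0,\gamma)\quad(\gamma\in\Gamma\cup\{c\}).$$

In the middle component of (13), the coefficient of $\varnothing$ is at most $\bar r$ on the left and at least $\bar s$ on the right. By Corollary 4 the two sides differ. ∎

**Lemma 9.** *For every $\mathbf H$-semiring $T$ there is an $\mathbf H$-semiring $T'$ that satisfies (2) and refutes every guarded identity refuted by $T$.*

**Proof.** Adjoin a new zero $\mathbf 0$ to the product semiring $T\times\mathbb B$. Then adjoin an element $\infty$, with $\infty+y=\infty$ for all $y$, and $\infty y=y\infty=\infty$ for $y\ne\mathbf 0$. The nonzero elements are closed under sum and product, so the result $T'$ is a semiring.

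Call $\mathbf 0$ and the pairs $(a,0)$ *small*, and all other elements *large*. Products of large elements are large, and anything above a large element in the sum preorder is large. Define

$$\mathbf 0^*=(1,1),\qquad (a,0)^*=(a^*,1),\qquad y^*=\infty\ \text{ for large }y.$$

Then $1^*=\infty$ and every star is large, so (2) holds.

Both identities in (1) are immediate if an argument is $\mathbf 0$. For nonzero arguments, if the element starred on the left is small, the identity follows from the one in $T$. If that element is large, both sides equal $\infty$.

Guarded terms evaluated at small elements never take the value $\infty$. Their evaluation commutes with the projection $T'\setminus\{\infty\}\to T$ that sends $\mathbf 0$ to $0$. So every guarded identity refuted in $T$ is refuted in $T'$.

Finally, consider the identity of a group $H\in\mathbf H$. If all $a_g$ are small, then $Q_H$ and $\sigma^*$ are large, different from $\infty$, and have the same projection. Hence they are equal.

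If some $a_g$ is large, then $\sigma^*=\infty$. By (4), there is $z$ with $(M_H^*)_{11}=z^*$ and $(M_H^*M_H)_{11}=z^+$. Since $M_H^*M_H\ge M_H^{|H|}$, we have $z^+\ge a_g^{|H|}$. Thus $z^+$ is large, so $z$ is large. Hence $Q_H\ge z^*=\infty$, and $Q_H=\sigma^*$. ∎

**Proof of Theorem B.** Proposition 8 proves part 1, taking $\mathbf H$ trivial, and it proves undecidability in part 2. If $\mathbf H$ contains every finite group, then by [5] the valid guarded identities are the equalities of $\mathbb N$-rational series, which are decidable.

For part 3, the completeness theorem of [5] and compactness show that $\Phi$ follows from the Conway axioms, (2), and the identities of finitely many groups. Choose a prime $p$ dividing none of their orders, and let $\mathbf H$ be the closed class of groups of order prime to $p$.

If $\mathcal M$ halts, then (13) follows from the Conway axioms. Otherwise, by Proposition 8 and Lemma 9, it fails in an $\mathbf H$-semiring satisfying (2). That semiring satisfies $\Phi$. ∎

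## 8. The idempotent case: Theorem C

Fix a closed class $\mathbf H$, and let $\mathcal V$ be the variety of $\mathbf H$-semirings with $1^*=1$. In $\mathcal V$, an identity is equivalent to two inequalities, so consider an inequality $e\le f$ between terms.

By the constructive Kleene theorem for Conway semirings [6, Corollary 6.12], we can compute a nondeterministic automaton such that $f=\alpha F^*\beta$ holds in $\mathcal V$. Here $\alpha,\beta$ are now $0$–$1$ vectors, and $F=\sum_aX_aa$ has a transition relation $X_a\in\mathrm{Rel}_n$ for each variable $a$.

Call a relation *accepting* if it contains a pair $(p,q)$ with $\alpha_p=\beta_q=1$. Let $[\![e]\!]$ be the value of $e$ in $C_n$ under the assignment $a\mapsto\{X_a\}$.

**Proposition 10.** *The following are equivalent:*

1. *$e\le f$ holds in $\mathcal V$;*
2. *$[\![e]\!]\subseteq[\![f]\!]$;*
3. *every relation in $[\![e]\!]$ is accepting.*

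This proves Theorem C, since $C_n$ is finite, and is computable when membership in $\mathbf H$ is decidable.

**Proof.** Lemma 7 gives $1\Rightarrow2$. Since $[\![F]\!]\le U$, Lemma 6 gives $[\![F^*]\!]\le U$. So every relation in $[\![f]\!]$ is accepting, which gives $2\Rightarrow3$.

For $3\Rightarrow1$, fix a semiring in $\mathcal V$ and values for the variables. Let $N=F^*$, a saturated matrix. Say that an element $k$ *has type* $X\in\mathrm{Rel}_n$ if

$$k\le N_{pq}\qquad\text{for all }(p,q)\in X.$$

Then $1$ has type $\mathrm{id}$, and each variable $a$ has type $X_a$. If $k,l$ have types $X,Y$, then $kl$ has type $XY$.

Write $k\models\mathcal X$ if $k$ is a finite sum of elements, each of which has a type in $\mathcal X$. This relation is compatible with sums and products. We prove that it is compatible with plus.

**Claim.** *Let $k=k_1+\dots+k_m$, where $k_i$ has type $X_i$, and let $\mathcal S=\{X_1,\dots,X_m\}^+$. Then $k^+\models\mathcal S$.*

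Given the claim, induction on terms yields $e\models[\![e]\!]$. An element of accepting type is at most $\alpha N\beta=f$. Since addition is idempotent, statement 3 then implies $e\le f$.

We prove the claim by lexicographic induction on $(|\mathcal S|,m)$, following the scheme used by Wilke [23] and by Place and Zeitoun [20]. The case $m=0$ is trivial.

*Case 1: the semigroup generated by the $X_i$ is a group $G$.* This case does not use the induction hypothesis.

Let $E$ be the identity of $G$, and let $K$ be its least normal subgroup with $G/K\in\mathbf H$. The analogous subgroup of $K$ is characteristic in $K$, so it equals $K$ by closure under extensions. Hence $K$ is $\mathbf H$-perfect, and $K^\sharp\in\mathcal S$.

Choose a representative $Y_g\in G$ for each coset $g\in G/K$, with $Y_1=E$. Let $a_g$ be the sum of those $k_i$ with $X_i\in g$, and put $M=(a_{g^{-1}h})$. The identity of $G/K$ gives

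$$k^+=k+kk^*k=k+\sum_{i,j,g}k_i\,(M^*)_{1,g}\,k_j.$$

We show that $k_i(M^*)_{1,g}k_j$ has type $X_iK^\sharp Y_gX_j$, which lies in $\mathcal S$.

Let $(p,q)$ belong to this relation. By (11), there is $v\in\operatorname{Fix}K$ with $(p,v)\in X_i$ and $(v,q)\in Y_gX_j$. For each coset $h$ we have $(v,v)\in E=Y_hY_h^{-1}$. So we can choose points $v_h$ with

$$(v,v_h)\in Y_h,\qquad (v_h,v)\in Y_h^{-1},\qquad v_1=v.$$

If $X_l$ lies in the coset $h^{-1}h'$, then $X_l=Y_h^{-1}ZY_{h'}$ for some $Z\in K$. Since $(v,v)\in Z$, it follows that $(v_h,v_{h'})\in X_l$. Therefore $M$ lies below the saturated matrix $(N_{v_h,v_{h'}})_{h,h'}$. Lemma 6 gives $(M^*)_{1,g}\le N_{v,v_g}$.

Finally, $(v_g,q)\in Y_g^{-1}Y_gX_j=X_j$. Hence

$$k_i(M^*)_{1,g}k_j\le N_{p,v}\,N_{v,v_g}\,N_{v_g,q}\le N_{pq}.$$

*Case 2: $m=1$.* Write $X=X_1$.

Suppose first that $\mathbf H$ is trivial. We have $k^+=k+\dots+k^{2n-1}+k^{2n}k^*$, so it suffices to show that the last summand has type $\{X\}^\sharp$. For $(p,q)\in\{X\}^\sharp$, there are $v$ and $0\le i,j\le n$ with $(p,v)\in X^i$, $(v,v)\in X$ and $(v,q)\in X^j$. Then $k^*\le N_{vv}^*=N_{vv}$, and

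$$k^{2n}k^*\le k^ik^*k^j\le N_{pv}N_{vv}N_{vq}\le N_{pq}.$$

If $\mathbf H$ is nontrivial, it contains cyclic groups of arbitrarily large order. Choose such an order $l$ large enough that $X^l$ generates a group. In the identity of the cyclic group of order $l$, assign $k$ to a generator and $0$ to the other elements. This gives the power identity $k^*=(k^l)^*(1+\dots+k^{l-1})$. Hence $k^+=(k^l)^*(k+\dots+k^l)$. Case 1 gives $(k^l)^+\models\mathcal S$, and so $k^+\models\mathcal S$.

*Case 3: $m\ge2$ and Case 1 does not apply.* If $X_i\mathcal S=\mathcal S=\mathcal SX_i$ for all $i$, then multiplication by each $X_i$ on either side is injective on $\mathcal S$. The semigroup generated by the $X_i$ is then finite and cancellative, hence a group, contrary to assumption. So we may suppose that $X_1\mathcal S\ne\mathcal S$ or $\mathcal SX_1\ne\mathcal S$.

Put $a=k_1$ and $b=k_2+\dots+k_m$. By induction, $a^+\models\mathcal S$ and $b^+\models\mathcal S$. The Conway identities give

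$$k^*=b^*(a+ab^+)^*=b^*(a^+b^+)^*a^*.$$

Suppose that $X_1\mathcal S\ne\mathcal S$. We have $a^+b^+=a(a^*b^+)\models X_1\mathcal S$. The right ideal $X_1\mathcal S$ is stable and smaller than $\mathcal S$, so induction gives $(a^+b^+)^+\models X_1\mathcal S$. Hence $k^*\models\mathcal S\cup\{\mathrm{id}\}$, and $k^+=kk^*\models\mathcal S$.

If instead $\mathcal SX_1\ne\mathcal S$, the same argument applies with $k^*=a^*(b^+a^+)^*b^*$ and the left ideal $\mathcal SX_1$. ∎

**Remark.** When $\mathbf H$ contains every finite group, the admissible sets are the trivial subgroups $\{E\}$, and $\{E\}^\sharp=E$. Then $[\![e]\!]$ is just the set of transition relations of the words in the language of $e$. Statement 3 of Proposition 10 becomes language inclusion, and we recover Krob's completeness theorem [17].

## References

1. A. Azevedo de Amorim, C. Zhang, M. Gaboardi, Kleene algebra with commutativity conditions is undecidable, *CSL 2025*.
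2. L. Bernátsky, Z. Ésik, Semantics of flowchart programs and the free Conway theories, *RAIRO Theor. Inform. Appl.* 32 (1998).
3. V. Blondel, V. Canterini, Undecidable problems for probabilistic automata of fixed dimension, *Theory Comput. Syst.* 36 (2003).
4. S. L. Bloom, Z. Ésik, *Iteration Theories*, Springer, 1993.
5. S. L. Bloom, Z. Ésik, Axiomatizing rational power series over natural numbers, *Inform. and Comput.* 207 (2009); arXiv:0712.1337.
6. S. L. Bloom, Z. Ésik, W. Kuich, Partial Conway and iteration semirings, arXiv:0712.2952.
7. J. H. Conway, *Regular Algebra and Finite Machines*, Chapman and Hall, 1971.
8. A. Das, A. De, S. L. Kuznetsov, Undecidability of theories of semirings with fixed points, arXiv:2512.19401.
9. S. Dube, Undecidable problems in fractal geometry, *Complex Systems* 7 (1993).
10. Z. Ésik, Group axioms for iteration, *Inform. and Comput.* 148 (1999).
11. Z. Ésik, The power of the group-identities for iteration, *Internat. J. Algebra Comput.* 10 (2000).
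12. Z. Ésik, Equational axioms associated with finite automata for fixed point operations in cartesian categories, arXiv:1501.02190.
13. Z. Ésik, T. Hajgató, On the structure of free iteration semirings, *J. Autom. Lang. Comb.* 19 (2014).
14. Z. Ésik, W. Kuich, Inductive $^*$-semirings, *Theoret. Comput. Sci.* 324 (2004).
15. Z. Ésik, W. Kuich, Free iterative and iteration $K$-semialgebras, arXiv:1008.1507.
16. S. van Gool, B. Steinberg, Pointlike sets for varieties determined by groups, *Adv. Math.* 348 (2019).
17. D. Krob, Complete systems of B-rational identities, *Theoret. Comput. Sci.* 89 (1991).
18. S. L. Kuznetsov, On the complexity of reasoning in Kleene algebra with commutativity conditions, *ICTAC 2023*.
19. A. Lopez, Commutative $\mathbb N$-rational series of polynomial growth, *STACS 2025*; arXiv:2404.02232.
20. T. Place, M. Zeitoun, Separating regular languages with first-order logic, arXiv:1402.3277.
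21. V. N. Redko, On the determining totality of relations of an algebra of regular events, *Ukrain. Mat. Zh.* 16 (1964).
22. I. Simon, On semigroups of matrices over the tropical semiring, *RAIRO Theor. Inform. Appl.* 28 (1994).
23. T. Wilke, Classifying discrete temporal properties, *STACS 1999*.
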